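\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{The dual cusp catastrophe and exactly S-shaped bifurcation curves in balls of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta_p u=u^{\gamma-1}+\mu u^{\alpha-1}-\lambda u^{q-1}$, $1<q<\alpha<p<\gamma<p^*$, in a ball of dimension $N\geq2$. Carvalho, Il'yasov and Santos conjectured that its solutions form an S-shaped curve with a dual cusp catastrophe. We prove the dual cusp for all $N$ and all exponents: a nonzero stable solution exists precisely between two fold curves which meet at a single cusp, and it is unique. If $\gamma$ does not exceed an explicit bound, the bifurcation curve is either exactly S-shaped or has no turning point, and we count the radial solutions for all $\lambda>0$, $\mu\in\mathbb{R}$. Some bound is necessary, since five solutions can coexist when $\gamma$ is close to $p^*$. No parameter is assumed to be small. The proofs rest on a sign rule for the third derivative of the radius with respect to the height of a solution. For $(N-1)(p-1)\geq1$ this rule holds for a general class of convex--concave--convex nonlinearities and shows that they have at most one stable branch.
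\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $B$ be the unit ball of $\mathbb{R}^N$, $N\geq2$. This paper concerns the problem
\begin{equation}\label{p}
\left\{
\begin{aligned}
-&\Delta_p u=u^{\gamma-1}+\mu u^{\alpha-1}-\lambda u^{q-1},\quad u\geq0 &&\mbox{in } B,\\
&u=0 &&\mbox{on } \partial B,
\end{aligned}
\right.
\end{equation}
where $1<q<\alpha<p<\gamma<p^*$, $\lambda>0$ and $\mu\in\mathbb{R}$. As usual, $p^*=pN/(N-p)$ for $p<N$ and $p^*=+\infty$ otherwise. A \textit{solution} is a nonzero nonnegative critical point in $W^{1,p}_0$ of
$$
\Phi_{\lambda,\mu}(u)=\int_B\Big(\frac{|\nabla u|^p}{p}+\lambda\frac{|u|^q}{q}-\mu\frac{|u|^\alpha}{\alpha}-\frac{|u|^\gamma}{\gamma}\Big).
$$
As in \cite{CIS}, it is called \textit{linearly stable} if it is a local minimizer of $\Phi_{\lambda,\mu}$, and \textit{linearly unstable} if it is not.

Carvalho, Il'yasov and Santos \cite{CIS} obtained three solutions of \eqref{p} in a bounded domain for a certain range of parameters; see \cite{BDH,Lub} for related results. They conjectured that these solutions lie on an S-shaped curve whose middle branch is the stable one, so that stable states exist only in a cusp-shaped region of the $(\lambda,\mu)$-plane. This is the dual cusp catastrophe \cite{Gilmore}. The conjecture requires upper bounds for the number of solutions, which variational methods do not give.

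On an interval such bounds can be derived from the time map; see \cite{HW}, and \cite{GI,SS} for semipositone concave--convex problems. In a ball there is no such formula. The theory of Korman, Li and Ouyang \cite{KLO} and Ouyang and Shi \cite{OS}, as well as Tang's theorem \cite{Tang} on the case $\lambda=0$, $p=2$, treats curves with one turning point, by showing that all turns have the same direction. Exactly S-shaped curves were obtained by Du and Lou \cite{DL} for the perturbed Gelfand problem in the disc with a small parameter, by perturbing a curve with one turn (see also \cite{KLO2}). Neither approach reaches the cusp, where two opposite turns merge and a third derivative has to be controlled. We find the sign of this derivative.

We now formulate the results. Let $f\in C[0,\infty)\cap C^\infty(0,\infty)$. For a \textit{height} $a>0$ with $f(a)>0$, let $u(r,a)$ be the radial solution of $-\Delta_pu=f(u)$ with $u(0)=a$. Let $(0,R(a))$ be the maximal interval on which $u>0$ and $u'<0$, and put $w=\partial u/\partial a$. When $R<\infty$ and $u(R)=0$, we call $a$ \textit{crossing} if $u'(R)<0$ and \textit{flat} if $u'(R)=0$. At a crossing height, $w(R)=|u'(R)|R'(a)$. A crossing height is \textit{semistable} if $w>0$ on $[0,R)$. A semistable height is \textit{stable} if $R'(a)>0$ and \textit{degenerate} if $R'(a)=0$.

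Put $m=p-1$, $g=|f|^{1/m}\operatorname{sgn}f$ and $\psi(s)=sf'(s)-mf(s)$. We consider nonlinearities for which there are $0\leq s_0<s_1<s_2\leq\infty$ such that
\begin{description}
\item[{\rm(f1)}] $f(0)\leq0$; $f'<0$ and $g''\geq0$ on $(0,s_0)$; $f'>0$ on $(s_0,\infty)$;
\item[{\rm(f2)}] $\psi>0$ on $(0,s_1)$ and $\psi(s_1)=0$;
\item[{\rm(f3)}] $g''<0$ on $(s_1,s_2)$ and $g''>0$ on $(s_2,\infty)$.
\end{description}
For $p=2$ the typical example is convex--concave--convex. Another is a semipositone function with $f'>0$, where $f''$ changes sign once from negative to positive and $f(s)/s$ is not monotone. A scaling reduces \eqref{p} to the nonlinearity
\begin{equation}\label{f}
f(s)=s^{\gamma-1}+\eta s^{\alpha-1}-s^{q-1},\qquad\eta\in\mathbb{R},
\end{equation}
which satisfies (f1)--(f3) whenever it has a semistable height.

\begin{lem}\label{lem1}
Let $N\geq2$ and let $f$ satisfy {\rm(f1)--(f3)}. Assume that $(N-1)(p-1)\geq1$ or that $f$ is given by \eqref{f}. If $a$ is a degenerate height and $R''(a)=0$, then $R'''(a)<0$.
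\end{lem}

\begin{thm}\label{thm1}
Under the assumptions of Lemma \ref{lem1}, the semistable heights form an interval, possibly empty, whose interior is the set of stable heights. Unless this interval is a point, $R''\neq0$ at each degenerate height. In particular, for every $\rho>0$ at most one semistable height satisfies $R(a)=\rho$.
\end{thm}

For \eqref{p} this leads to the dual cusp catastrophe, in the full range of exponents.

\begin{thm}\label{thm2}
Let $N\geq2$ and $1<q<\alpha<p<\gamma<p^*$. There are $\lambda^*>0$ and smooth increasing functions $0<\mu^*_\lambda<\mu^{**}_\lambda$ of $\lambda\in(0,\lambda^*)$ with the following properties.
\begin{description}
\item[{\rm$(1^o)$}] Their graphs meet tangentially at $\lambda^*$, and $\mu^{**}_\lambda-\mu^*_\lambda\sim c(\lambda^*-\lambda)^{3/2}$ with $c>0$ as $\lambda\uparrow\lambda^*$.
\item[{\rm$(2^o)$}] Problem \eqref{p} has a linearly stable solution if and only if $(\lambda,\mu)$ lies in
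$$
\mathcal{K}=\{(\lambda,\mu):\ 0<\lambda<\lambda^*,\ \mu^*_\lambda<\mu<\mu^{**}_\lambda\}.
$$
This solution is unique, radial and positive.
\item[{\rm$(3^o)$}] For $(\lambda,\mu)\in\mathcal{K}$ there are at least three radial solutions.
\end{description}
\end{thm}

To describe the whole bifurcation curve, set
$$
\nu=\max\Big\{\frac{N-1}{p+1},\ \frac{N-2}{2},\ \frac{N-p}{p}\Big\},\qquad \gamma_0=p+\frac{p-1}{\nu}<p^*.
$$
For $p=2$ we have $\gamma_0=5$ if $N=2$, $\gamma_0=7/2$ if $N=3$, and $\gamma_0=2(N-1)/(N-2)$ if $N\geq4$.

\begin{thm}\label{thm3}
Let $N\geq2$ and $1<q<\alpha<p<\gamma<p^*$.
\begin{description}
\item[{\rm$(1^o)$}] Let $\gamma\leq\gamma_0$. If $\lambda\geq\lambda^*$, then \eqref{p} has exactly one radial solution for every $\mu\in\mathbb{R}$. If $0<\lambda<\lambda^*$, the radial solutions form exactly three continuous branches,
$$
u^1_{\lambda,\mu}\ \ (\mu\geq\mu^*_\lambda),\qquad u^2_{\lambda,\mu}\ \ (\mu^*_\lambda\leq\mu\leq\mu^{**}_\lambda),\qquad u^3_{\lambda,\mu}\ \ (\mu\leq\mu^{**}_\lambda),
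$$
with $u^1=u^2$ at $\mu^*_\lambda$, $u^2=u^3$ at $\mu^{**}_\lambda$, and $u^1(0)<u^2(0)<u^3(0)$ in between, where $u^2$ is the linearly stable solution. For every $\lambda>0$ and all large $\mu$, the radial solution has compact support in $B$.
\item[{\rm$(2^o)$}] Let $p<N$ and $\alpha<N(p-1)/(N-p)$. If $\gamma$ is close enough to $p^*$, then \eqref{p} has at least five radial solutions for some $(\lambda,\mu)\in\mathcal{K}$.
\end{description}
\end{thm}

\begin{rem}
By Proposition \ref{propA}, every positive solution is radial, and every other solution is a sum of disjointly supported translates of flat profiles. For $\gamma\leq\gamma_0$ the flat profile turns out to be unique, so Theorem \ref{thm3} describes all solutions. This uniqueness is not covered by \cite{PZZ,ST}, where $sf'/f$ is monotone. Theorem \ref{thm3} also shows that positivity of the mountain pass solution in \cite{CIS} must be read as nonnegativity when $\mu$ is large.
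\end{rem}

\begin{rem}
The conditions on $p$ and $\alpha$ in $(2^o)$, Theorem \ref{thm3} always hold if $p=2$ and $N=3,4$. Thus the conjectured dual cusp is always present in a ball, while the conjectured S-shape may acquire additional unstable branches. We do not claim that $\gamma_0$ is optimal.
\end{rem}

\section{Preliminaries}\label{sec2}

We write $n=N-1$, $d=mn$ and $p'=p/m$, so that $mN=m+d$. Let $F(s)=\int_0^sf$ and $K=sf'/f$. Along a solution, $f,F,g,\psi,K$ and their derivatives are evaluated at $u$. A subscript $a$ denotes the derivative at fixed $r$. Put
$$
v=-u',\quad M=r^nv^m,\quad Z=\frac{r^Nf}{M},\quad \theta=\frac{rv}{u},\quad \omega=-\frac{rw'}{w},\quad \zeta=\frac{w}{rv}.
$$
The equation reads $M'=r^nf$. It implies
\begin{equation}\label{Zth}
rZ'=Z(N-Z-K\theta),\qquad mr\theta'=\theta(Z+m\theta+p-N).
\end{equation}
If $f$ is increasing where it is positive, then $Z<N$ for $r>0$.

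Near $r=0$ we have $u=U(r^{p'},a)$, where $p'U_\varrho=-\big(\int_0^1\tau^nf(U(\tau^{p'}\varrho))\,d\tau\big)^{1/m}$. The implicit function theorem, applied to $U(\varrho\,\cdot)\in C[0,1]$ with parameters $\varrho,a$, shows that $U$ is smooth. Away from $r=0$ we follow \cite{PS} and take the \textit{level} $s=u$ as the independent variable. Then $t=\log r$ and $\ell=\log v$ solve
\begin{equation}\label{hod}
t_s=-e^{-t-\ell},\qquad m\ell_s=\big(n-f(s)e^{t-m\ell}\big)e^{-t-\ell}.
\end{equation}
Let $\partial$ denote the derivative in $a$ at fixed level, and put $t_i=\partial^it$, $\ell_i=\partial^i\ell$. The right-hand sides in \eqref{hod} are continuous in $s\geq0$ and smooth in $(t,\ell)$. Hence the crossing heights form an open set, on which $R$ is smooth and all $t_i,\ell_i$ are $C^1$ in $s\in[0,a)$. In the case \eqref{f} these objects depend smoothly on the coefficients of the three powers, and continuously on $\gamma$.

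We have $M_a=-mr^nv^{m-1}w'$ and $M_a'=r^nf'w$. Direct differentiation gives
\begin{align}
Q&:=-mr^nv^p(w/v)'=vM_a+(r^nf-nM/r)w, & Q'&=nr^{n-2}v^mw,\label{Q}\\
W&:=uM_a-mMw=-mr^nv^{m-1}u^2(w/u)', & W'&=r^n\psi w,\label{W}\\
J_0&:=gM_a-mg'Mw, & J_0'&=mr^nv^pg''w,\label{J0}
\end{align}
the last one where $f\neq0$. These three functions vanish at $r=0$. Moreover, $t_1=\zeta$ and $Q=mr^nv^p\ell_1$. We also use
\begin{equation}\label{J}
J:=fM_a-f'Mw=|f|^{1-1/m}J_0=\frac{fW-\psi Mw}{u}=-\frac{M^2Z_a}{r^N}.
\end{equation}

\begin{lem}\label{lemC}
$(i)$ Let $w>0$ on $[0,R)$. If $R<\infty$, or if $W\leq0$ near $R$, then $a$ is crossing, and hence semistable.

$(ii)$ A height close to a semistable one is semistable if and only if $R'\geq0$ there. For \eqref{f}, the coefficients and $\gamma$ may also be perturbed.
\end{lem}
\begin{proof}
$(i)$ By \eqref{Q}, $Q$ is positive and increasing. Thus $w/v$ decreases and $\int^R(r^nv^p)^{-1}dr<\infty$. If $R<\infty$ and $v(R)=0$, then $v^m=O(R-r)$ and this integral diverges. If $R=\infty$, then $w/u$ is eventually nondecreasing, so $u\leq Cv$ and $u$ decays exponentially. Since $v^p/p'+F(u)$ decreases, $v$ is bounded, and so $\int^\infty r^nv^p\,dr<\infty$. This contradicts the Cauchy--Schwarz inequality.

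$(ii)$ The inequalities $Q>0$ near $R$ and $w>0$ away from $R$ persist, and $w/v$ decreases where $Q>0$.
\end{proof}

We shall use the following elementary fact, which is proved by an integrating factor:
\begin{equation}\label{pos}
\Gamma \mbox{ bounded near } 0,\quad r\Gamma'>c(r)\Gamma,\quad c \mbox{ continuous},\quad c(0)<0\quad\Longrightarrow\quad\Gamma>0 .
\end{equation}

In the rest of this section $f$ is given by \eqref{f}. By Descartes' rule of signs, $f$ and $f'$ change sign once. Let $s_*$ be the positive zero of $f$. If $u$ solves the Dirichlet problem for $-\Delta_pu=f(u)$ in $B_\rho$, then $\rho^{p/(\gamma-p)}u(\rho\,\cdot)$ solves \eqref{p} with
\begin{equation}\label{scal}
\lambda=\rho^{\frac{p(\gamma-q)}{\gamma-p}},\qquad \mu=\eta\,\rho^{\frac{p(\gamma-\alpha)}{\gamma-p}}.
\end{equation}
We therefore use $(\rho,\eta)$ in place of $(\lambda,\mu)$. By Proposition \ref{propA}, the radial solutions correspond to the crossing heights with $R=\rho$ and the flat heights with $R\leq\rho$. Let $\mathcal{A}$ be the set of crossing or flat heights.

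\begin{lem}\label{lemS}
$(i)$ The condition $a\in\mathcal{A}$ is closed in $(a,\eta,\gamma)$, and $R$ is continuous on this closed set.

$(ii)$ If $\eta$ is large, the height $a=1$ is stable.

$(iii)$ Large heights are crossing with $R'<0$, and $R\to0$ as $a\to\infty$, locally uniformly in $\eta$.

\noindent Assertions $(i)$ and $(ii)$ hold for every $\gamma>p$.
\end{lem}
\begin{proof}
$(i)$ The energy $H=v^p/p'+F(u)$ satisfies $H'=-nv^p/r$. So $a\in\mathcal{A}$ implies $H\geq0$ on $[0,R)$. This condition is closed, since it includes $F(a)\geq0$, which keeps $a$ away from $s_*$. Conversely, $H\geq0$ gives $v\geq cu^{q/p}$ at levels up to $s_*+\varepsilon$, and $Z<N$ gives $v^m\geq cr$ at higher levels. Since $q<p$, the solution reaches zero, and $R=\int_0^ads/v$ converges locally uniformly in the parameters.

$(ii)$ As $\eta\to\infty$, $f/\eta\to s^{\alpha-1}$. For this power, scaling gives $aw=u+\frac{p-\alpha}{p}rv>0$, and $W\leq0$. Apply Lemma \ref{lemC}.

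$(iii)$ Since $\gamma<p^*$, the equation $-\Delta_pu=u^{\gamma-1}$ has a positive radial solution in a ball, so all its heights are crossing. By scaling, $R(a)=a^{(p-\gamma)/p}\tilde R(\eta a^{\alpha-\gamma},a^{q-\gamma})$ for large $a$, with $\tilde R$ smooth and positive near $(0,0)$.
\end{proof}

By $(i)$, every boundary point of the open set
$$
\mathcal{O}_\rho=\{a:\ a \mbox{ is crossing},\ R(a)<\rho\}
$$
is the height of a radial solution in $B_\rho$.

At a semistable height $W(R)=-mMw\leq0$. By \eqref{W}, such a height can exist only if
$\psi=(\gamma-p)s^{\gamma-1}-\eta(p-\alpha)s^{\alpha-1}+(p-q)s^{q-1}$ takes negative values. Then $\eta>0$, and $\psi$ has two simple zeros $s_1<\tilde s_1$.

\begin{lem}\label{lemF}
If $\psi$ takes negative values, then \eqref{f} satisfies {\rm(f1)--(f3)} with $s_2<\tilde s_1$. If also $p\leq2$, then

$(i)$ $sg''(s)$ is nondecreasing on $[s_2,\infty)$;

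$(ii)$ $K(s)>m/p$ whenever $s_2\leq s<\tilde s_1$ and $sf(s)>pF(s)$.
\end{lem}
\begin{proof}
Let $D=s\,d/ds$, $V=DK$ and $\tau=K/m$. Then
$$
(D-i)(D-j)f=f\,[V+(K-i)(K-j)],\qquad T:=ms^2g''/g=V+K(\tau-1).
$$
Let $s_0$ be the zero of $f'$. On $(0,s_0)$ we have $f<0$ and $K>0$. The inequalities $(D-q+1)f>0$ and $(D-q+1)(D-\alpha+1)f>0$ give $K<q-1$ and $V<0$ there. Hence $T<0$ and $g''>0$. Since $(D-\alpha+1)f>0$ and $Df(s_1)=mf(s_1)$, we have $f(s_1)>0$. This proves (f1) and (f2).

On $[s_1,\infty)$ both $A_1=\gamma-1-K$ and $A_2=K-\alpha+1$ are positive. For $A_1$ this holds because $(\gamma-1)f-Df$ changes sign once, from negative to positive, and is positive at $s_1$. Also $f\,(A_1A_2-V)=(\alpha-q)(\gamma-q)s^{q-1}$. Therefore
$$
V<A_1A_2,\qquad DV=V(A_1-A_2)+(K-q+1)(A_1A_2-V).
$$
Thus $DV>0$ at the zeros of $V$. As $K-m=\psi/f$, we have $V(s_1)<0<V(\tilde s_1)$. It follows that $T(s_1)<0$, that $T>0$ on $[\tilde s_1,\infty)$, and that $V>0$ wherever $T\geq0$. At such points
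$$
DT/V>A_1-A_2+2\tau-1+A_2(A_1A_2/V-1).
$$
If $m\geq1$ and $T=0$, then $\tau<1$, $V=m\tau(1-\tau)$ and $A_1>m(1-\tau)$, whence
$$
DT/V>(m-1)(1-\tau)+(A_2-\tau)^2/\tau\geq0.
$$
If $m\leq1$ and $T\geq0$, then $A_2<K\leq\tau$ and $A_1>V/K$, whence $DT>VT/K$. In both cases $T$ has exactly one zero $s_2$ in $(s_1,\infty)$, which is (f3). In the second case $DT+(\tau-1)T>T^2/K$ on $[s_2,\infty)$, which is $(i)$.

For $(ii)$, put $k=K+1\in(\alpha,p)$. The identity $(D-q)(D-\alpha)(D-\gamma)F=0$ and $V>0$ give
$$
\frac{kF}{sf}=1+\frac{kV-(k-q)(k-\alpha)(\gamma-k)}{q\alpha\gamma}>1-K^2.
$$
Hence $1-K<F/(sf)<1/p$.
\end{proof}

\section{Proof of Lemma \ref{lem1}}\label{sec3}

We prove a slightly more general statement. For $0<\beta\leq s_1$ put
$$
f^{[\beta]}(s)=f(\beta)(s/\beta)^m\ \mbox{ for } s<\beta,\qquad f^{[\beta]}(s)=f(s)\ \mbox{ for } s\geq\beta,
$$
and let $f^{[0]}=f$. Only heights $a>s_1$ are considered. For $\beta=0$ this is no restriction, by \eqref{W} and (f2). Since \eqref{hod} requires only continuity of the nonlinearity, the general facts of Section \ref{sec2} apply to $f^{[\beta]}$.

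\begin{lem}\label{lemK}
Let $f$ be as in Lemma \ref{lem1}, let $0\leq\beta\leq s_1$, and let $a>s_1$ be a degenerate height for $f^{[\beta]}$. If $R''(a)=0$, then $R'''(a)<0$. If $\beta=s_1$, then $R''(a)<0$.
\end{lem}

\begin{proof}
In Steps 1--4 we write $f$ for $f^{[\beta]}$. The differential identities below hold off the level $\beta$, and by \eqref{hod} the functions $x,b,y,\sigma,I_2,I_3$ are continuous across it.

\textit{Step 1. Equations in which the nonlinearity does not appear.} Put $\dot h=mrh'$ and
$$
\delta h=\frac m\zeta\,\partial h=\dot h+\frac{m}{\zeta}h_a,\qquad x=\delta\ell=m\omega+Z-n,\qquad b=\delta\log(v^px).
$$
Here $x>0$, since $r^nv^p\zeta x=Q>0$. We have $\dot\ell=Z-n$, $\delta t=m$ and $\dot\zeta=-(m+x)\zeta$. The last relation gives the commutation rule
\begin{equation}\label{comm}
(\delta h)^{\cdot}=\delta\dot h+(m+x)(\delta h-\dot h).
\end{equation}
As $\delta$ annihilates functions of the level, $\delta Z=m(1-x)Z$. So \eqref{comm} with $h=\ell$ gives
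\begin{equation}\label{x}
\dot x=(m+x)(n+x)-pZx,\qquad \big(\log(v^px)\big)^{\cdot}=x+\frac dx+m-d.
\end{equation}
The second equation does not contain $f$. Applying \eqref{comm} to it, with $\delta x=x(b-px)$, we get
\begin{equation}\label{b}
\dot b=G(x,b):=\Big(x-\frac dx\Big)(b-px)+(m+x)\Big(b-x-\frac dx-m+d\Big).
\end{equation}
Define $y$ and $\sigma$ by $\delta x=(m+x)(x-y)$ and $mx_a=\zeta x(m+x)\sigma$. Then $b=px+(m+x)(1-y/x)$, and \eqref{b} turns into
\begin{equation}\label{xy}
\begin{aligned}
\dot x&=(m+x)(x-y-x\sigma),\\
\dot y&=-(my+d)\Big(x-2+\frac yx\Big)-\big((p+1)x^2+my\big)\sigma.
\end{aligned}
\end{equation}
The partial derivatives of $G$ are
\begin{equation}\label{Gx}
G_b=m+2x-\frac dx,\qquad xG_x=(m+x)\Big[d\Big(1+\frac2x\Big)-y\Big(2+\frac d{x^2}\Big)\Big].
\end{equation}
Differentiating \eqref{x} and \eqref{b} in $a$ at fixed $r$ gives $(x_a/x)^{\cdot}=(x-d/x)x_a/x-pZ_a$ and $\dot b_a=G_bb_a+G_xx_a$. In terms of
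$$
I_2=r^N\zeta^2v^px_a,\qquad I_3=r^N\zeta^3v^px\,b_a,
$$
these equations become, by \eqref{x} and \eqref{J},
\begin{equation}\label{I}
\dot I_2=p\,xw^2v^{-p}J,\qquad \dot I_3=\zeta\,xG_x\,I_2.
\end{equation}

\textit{Step 2. Values at the endpoints.} Near $r=0$, $x-1$ and $1/\zeta$ are smooth functions of $(r^{p'},a)$ vanishing at $r=0$. Hence $b=px+\dot x/x+mx_a/(\zeta x)$ equals $p+2p(x-1)$ plus $r^{2p'}$ times a smooth function. Since $v^p\asymp1/\zeta\asymp r^{p'}$, as $r\to0$ we have
\begin{equation}\label{orig}
x,y\to1,\qquad\sigma\to0,\qquad I_2=O(r^N),\qquad I_3-2p\zeta I_2=O(r^N).
\end{equation}
Near $r=R$ we use
$$
x=\frac{m\ell_1}{t_1},\qquad b=\frac m{t_1}\Big(p\ell_1+\frac{\ell_2}{\ell_1}-\frac{t_2}{t_1}\Big).
$$
At $s=0$ we have $t_1=0<\ell_1$, so $\zeta=t_1\asymp s$ by \eqref{hod}. Thus $x_a=\partial x-\zeta\dot x/m=-m\ell_1t_2/t_1^2+O(1/s)$. If $R''=0$, then $t_2=O(s)$, $b=O(1/s)$, and $b_a=\partial b-\zeta G/m=-mt_3/t_1^2+O(1/s)$. Consequently
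\begin{equation}\label{end}
I_2(R)=-Q(R)R''(a),\qquad I_3(R)=-mQ(R)R'''(a)\ \mbox{ if } R''(a)=0,
\end{equation}
where $Q(R)>0$.

\textit{Step 3. We have $w'<0$ and $x>1$ on $(0,R)$.} By (f1), $M_a$ first increases from $0$ and is then nonincreasing. Since $M_a(R)=Q(R)/v(R)>0$, we get $M_a>0$, that is, $\omega>0$. By \eqref{x}, $\dot x=pm\omega x-m(n+x)(x-1)$, which is positive whenever $x\leq1$. As $x(0)=1$, it follows that $x>1$.

\textit{Step 4. There is $r_0\in[0,R)$ with $J>0$ on $(0,r_0)$ and $J\leq0$ on $(r_0,R)$.} Since $W(R)=0$, we have $W\leq0$ at levels up to $s_1$, and $W=\psi=J=0$ at levels below $\beta$. We claim that $J\leq0$ at levels in $(\beta,s_1]$. Where $f\geq0$, this follows from $uJ=fW-\psi Mw$. Where $f<0\leq f'$, it follows from $M_a>0$. At levels in $(\beta,s_0)$, $J_0$ is nondecreasing in $r$, so it is enough to examine its limit at the level $\beta$. For $\beta>0$ this limit is negative, because $W=0$ there. For $\beta=0$ it is nonpositive, because $J_0\leq-mg'Mw$, $w=O(s)$, and $0\leq-sg'(s)\leq g(0)-g(s)\to0$ by convexity.

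Above the level $s_1$, by \eqref{J0} and (f3), $J_0$ starts from $0$, strictly increases while $u>s_2$, and strictly decreases afterwards. This proves the assertion and shows that $J\not\equiv0$ and $u(r_0)\geq s_1$.

If $\beta=s_1$, then $J$ vanishes at the level $s_1$, so $J\geq0$ throughout. Then $R''<0$ by \eqref{I} and \eqref{end}.

From now on let $R''=0$. Then $I_2$ vanishes at both ends, increases on $(0,r_0)$ and is nonincreasing afterwards. Hence
\begin{equation}\label{sig}
I_2\geq0,\qquad I_2\not\equiv0,\qquad\sigma\geq0.
\end{equation}
It remains to prove that $I_3(R)>0$.

\textit{Step 5. Barriers for $y$, and the case $d\geq1$.} Let $Y$ be smooth with $Y(1)=1$ and $Y'(1)=0$, and put $\Gamma=Y(x)-y$. By \eqref{xy}, $\dot\Gamma$ is a polynomial in $y$. So $\dot\Gamma=\Gamma_0+c\Gamma$, where $\Gamma_0$ is its value at $y=Y(x)$, and $c\to-(m+d)$ as $r\to0$. By \eqref{pos}, $\Gamma_0>0$ implies $\Gamma>0$. For $Y\equiv1$ we have $\Gamma_0\geq(m+d)(x-1)^2/x$. Thus, for every $d$,
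\begin{equation}\label{y1}
y<1.
\end{equation}
Now let $d\geq1$, $\Pi=2x^2+1$ and $Y=x(x+2)/\Pi$. Then
$$
Y'=-\frac{2(x-1)(2x+1)}{\Pi^2},\quad x-Y=\frac{x(x-1)(2x+1)}{\Pi},\quad x-2+\frac Yx=\frac{2x(x-1)^2}{\Pi}.
$$
Since $Y'<0$, the coefficient of $\sigma$ in $\Gamma_0$ is positive. Therefore
$$
\Gamma_0\geq\frac{2x(x-1)^2}{\Pi^3}\Big\{m\big[x(x+2)\Pi-(2x+1)^2\big]+\big[d\,\Pi^2-x(2x+1)^2\big]\Big\}.
$$
The first bracket is positive because $x(x+2)$ and $\Pi$ both exceed $2x+1$. The second is at least $(x-1)(4x^3-1)>0$. Hence $y<Y(x)$, and \eqref{Gx} gives
$$
G_x>2(m+x)(x+2)(d-1)/\Pi\geq0.
$$
By \eqref{I} and \eqref{sig}, $I_3$ is nondecreasing and nonconstant. By \eqref{orig}, $I_3(0+)\geq0$. So $I_3(R)>0$.

\textit{Step 6. The case $d<1$.} Here $m<1$ and $f$ is given by \eqref{f}. Put $z=x-1>0$ and $E=N-Z>0$. Then
\begin{equation}\label{zE}
m\omega=z+E,\qquad \dot x=z(x-d)+pEx>0.
\end{equation}
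We claim that
\begin{equation}\label{growth}
\dot I_2\leq\Lambda I_2,\qquad\Lambda:=mN(1+z/3).
\end{equation}
This is clear for $r>r_0$. Let $r<r_0$, where $J>0$ means that $K\theta<m\omega$.

By \eqref{Zth}, $\dot E=mZ(K\theta-E)\leq mNz$. Together with $\dot x\geq(1-d)z+pE$, this shows that $r^N(pE-mNz)$ is nonincreasing. Hence
\begin{equation}\label{xup}
pE\leq mNz,\qquad\dot x\leq z(x-d+mNx).
\end{equation}

Next we show that $\theta\leq p\omega$ at each level $s>s_2$. If $W=mMw(\omega/\theta-1)\geq0$, this is obvious. If $W<0$, then $s<\tilde s_1$. The weight $r^N\zeta$ increases with the level, since $(\log r^N\zeta)^{\cdot}=d-x<0$. So, with $\psi$ computed from \eqref{f},
$$
0<-W\leq\int_0^s\psi\,r^N\zeta\,du\leq(r^N\zeta)\big|_{u=s_1}\big(sf(s)-pF(s)\big).
$$
Lemma \ref{lemF}$(ii)$ gives $K>m/p$, and therefore $\theta<m\omega/K<p\omega$.

By this bound, \eqref{zE} and Lemma \ref{lemF}$(i)$, at levels above $s_2$ the positive function $\dot J_0=m^2r^Nv^pg''w$ satisfies
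$$
(\log\dot J_0)^{\cdot}\leq mN+p(1-E)+m\theta-m\omega\leq mN+p+mz.
$$
As $z$ increases, integration gives $\dot J_0\leq(mN+p+mz)J_0$. On the rest of $(0,r_0)$ this inequality is trivial, since $\dot J_0\leq0$ there. Write $\dot I_2=xX$ with $X=pw^2v^{-p}f^{1-1/m}J_0$. Using $K\theta<m\omega=z+E$, we obtain
$$
\dot X/X=-2m\omega-p(1-E)+(1-m)K\theta+\dot J_0/J_0\leq mN-z.
$$
With \eqref{xup} this yields
$$
\Big(I_2-\frac{xX}\Lambda\Big)^{\cdot}\geq\frac{xXz}{\Lambda}\Big[1+\frac{mN}3-\frac{2(1+mN-d/x)}{x+2}\Big]\geq\frac{xXz}{\Lambda}\cdot\frac{x+2d/x-mN}{x+2}>0,
$$
because $x+d/x\geq1+d>mN$. Since $I_2$ and $X$ vanish at $r=0$, \eqref{growth} follows.

Finally, \eqref{Gx}, \eqref{y1} and $(m+x)z\leq x^2$ give
$$
xG_x+2p(m+x)\geq(m+x)\big(2mN-dz^2/x^2\big)\geq2mN(p+z)-dz>2p\Lambda.
$$
The last step uses $2mN(3-p)=2m(2N-mN)>4d$, which holds as $mN<2$. Hence, by \eqref{I} and \eqref{growth},
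$$
(I_3-2p\zeta I_2)^{\cdot}\geq\zeta\big[xG_x+2p(m+x)-2p\Lambda\big]I_2\geq0,
$$
and the right-hand side is not identically zero. Now \eqref{orig} and $\zeta(R)=0$ give $I_3(R)>0$.
\end{proof}

Lemma \ref{lem1} is the case $\beta=0$.

\section{Proof of Theorem \ref{thm1}}

Let $\Sigma_\beta$ and $S_\beta$ be the sets of semistable and of stable heights $a>s_1$ for $f^{[\beta]}$. Below the level $\beta$, $W$ is constant, and $w/u$ is nondecreasing if $W\leq0$. So Lemma \ref{lemC} gives the following criterion for $\beta>0$. A height belongs to $\Sigma_\beta$ (respectively $S_\beta$) if and only if the solution for $f$ reaches the level $\beta$ with $v>0$, has $w>0$ up to and including this level, and has $W\leq0$ (respectively $W<0$) there. We draw three consequences.
\begin{itemize}
\item[(a)] $\Sigma_\beta\subset S_{\beta'}$ for $0\leq\beta<\beta'\leq s_1$, by \eqref{W} and (f2).
\item[(b)] The condition $a\in S_\beta$ is open in $(a,\beta)$ for $\beta>0$.
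\item[(c)] The condition $a\in\Sigma_\beta$ is closed in $(s_1,\infty)\times[0,s_1]$. Indeed, a limit has $w\geq0$, hence $w>0$, on $[0,R)$. It descends below $s_1$, because $f\geq f(s_1)>0$ above this level, and then has $W\leq0$. So Lemma \ref{lemC} applies.
\end{itemize}

Observe also that an interior point of $\Sigma_\beta$ is stable. Otherwise $R'$ would have a local minimum equal to zero there, so $R''=0$ and $R'''\geq0$, against Lemma \ref{lemK}.

Let $a_1<a_2$ belong to $\Sigma_0$. By (a), they belong to $S_\beta$ for every $\beta>0$. We first show that $[a_1,a_2]\subset S_{s_1}$. If not, the largest point of $[a_1,a_2]\setminus S_{s_1}$ is degenerate by (c), and $R'>0$ to its right. But $R''<0$ at this point by Lemma \ref{lemK}, a contradiction.

Let $\bar\beta$ be the infimum of those $\beta>0$ for which $[a_1,a_2]\subset S_\beta$. By (c), $[a_1,a_2]\subset\Sigma_{\bar\beta}$. If $\bar\beta>0$, then the interior points and the endpoints all lie in $S_{\bar\beta}$, and (b) contradicts the definition of $\bar\beta$. Hence $[a_1,a_2]\subset\Sigma_0$.

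Thus $\Sigma_0$ is an interval. Since $S_0$ is open, it is the interior of $\Sigma_0$. If $R''(a)=0$ at a degenerate height, then $R'<0$ on both sides of $a$ by Lemma \ref{lem1}, so $\Sigma_0=\{a\}$. Finally, $R$ is strictly increasing on $\Sigma_0$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

From now on $f$ is given by \eqref{f}, and $\Sigma(\eta)$ denotes its interval of semistable heights. Replace $f$ by $f+\varepsilon h$, where $h$ is a linear combination of the three powers. At $\varepsilon=0$ we have $(wM_\varepsilon-u_\varepsilon M_a)'=r^nhw$. Hence at every crossing height
\begin{equation}\label{var}
v\,(R_aM_\varepsilon-R_\varepsilon M_a)\big|_{r=R}=\langle h\rangle:=\int_0^Rr^nh(u)w\,dr.
\end{equation}
At a degenerate height this reads $Q(R)R_\varepsilon=-\langle h\rangle$. The next lemma shows that every cusp opens in the same direction.

\begin{lem}\label{lemT}
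If $a$ is degenerate and $R_{aa}=0$, then $R_{a\eta}>0$.
\end{lem}
\begin{proof}
Fix $h=s^{\gamma-1}-Cs^{\alpha-1}$, with $C>0$ chosen so that $\langle h\rangle=0$ at the given height. Then $h(a)>0$, and $L(r)=\int_0^rr^nhw\,dr$ is positive on $(0,R)$. Since $w'<0$, the product $hw$ decreases where it is positive. Thus $\dot L\leq mNL$, that is, $(\zeta L)^{\cdot}\leq(d-x)\zeta L$.

Put $\Omega=\partial\log(r^N\zeta)$. From $(\log r^N\zeta)^{\cdot}=d-x$ and \eqref{comm} we get $m\dot\Omega=\zeta(m+x)(y-d)$. Since $L_s=-h(s)r^N\zeta$, we have $(\partial L)_s=\Omega L_s$, and so $(\partial L-\Omega L)^{\cdot}=-\dot\Omega L$. By \eqref{y1},
$$
\big(\partial L-\Omega L-p'\zeta L\big)^{\cdot}\geq\frac{\zeta L}m\big[(m+x)(d-1)+p(x-d)\big]=N\zeta L(x-1)>0.
$$
The function being differentiated equals $L\,\partial\log\big(L/(r^{N+p'}\zeta)\big)$. It tends to $0$ as $r\to0$, because $L/(r^{N+p'}\zeta)$ is a smooth positive function of $(r^{p'},a)$. As $r\to R$, $L\to0$ and $\Omega=N\zeta+t_2/t_1$ stays bounded. Hence $d\langle h\rangle/da>0$. Differentiating \eqref{var} in $a$, and using $R_a=R_{aa}=R_\varepsilon=0$, we obtain $R_{a\varepsilon}<0$ for this $h$.

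The number $R_{a\varepsilon}$ depends linearly on the perturbation. The nonlinearities $e^\varepsilon f(s)$ and $e^{-m\varepsilon}f(e^\varepsilon s)$ have radii $e^{-\varepsilon/p}R(a)$ and $R(e^\varepsilon a)$. So $R_{a\varepsilon}=0$ for the perturbations $f$ and $sf'$. It remains to note that $sf'-(q-1)f-(\gamma-q)h$ is a positive multiple of $s^{\alpha-1}$.
\end{proof}

\textit{Conclusion of the proof of Theorem \ref{thm2}.} The set $\{(a,\eta):a\in\Sigma(\eta)\}$ is compact over compact intervals of $\eta$, by Lemmas \ref{lemC}$(i)$ and \ref{lemS}. So $\mathcal{E}=\{\eta:\Sigma(\eta)\neq\emptyset\}$ is closed in $\mathbb{R}$. It is contained in $(0,\infty)$ and contains all large $\eta$.

If $\Sigma(\eta)$ contains a stable height, then $\eta$ is interior to $\mathcal{E}$. Otherwise, for $\eta\in\mathcal{E}$, Theorem \ref{thm1} shows that $\Sigma(\eta)$ is a single point, and $R_{aa}=0$ there by Lemma \ref{lemC}$(ii)$. Then $R_{aaa}<0<R_{a\eta}$. By compactness, $\Sigma$ is empty for slightly smaller $\eta$, and it contains stable heights for slightly larger $\eta$. It follows that
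$$
\mathcal{E}=[\eta^*,\infty),\qquad\Sigma(\eta^*)=\{a^*\},\qquad\Sigma(\eta)=[a_-(\eta),a_+(\eta)],\ \ a_-<a_+\ \mbox{ for }\eta>\eta^*.
$$
For $\eta>\eta^*$ the functions $a_\pm$ are smooth, since $R_{aa}\neq0$ there, and they tend to $a^*$ as $\eta\downarrow\eta^*$. Put $\rho_\pm(\eta)=R(a_\pm(\eta),\eta)$. Then $\rho_-<\rho_+$ and $\rho_\pm'=R_\eta$.

At a degenerate height, \eqref{var} with $h=f$ gives $p\langle f\rangle=RQ(R)>0$. Also $\langle\psi\rangle=W(R)=0$ and $(\gamma-p)f-\psi<\eta(\gamma-\alpha)s^{\alpha-1}$. Therefore
$$
\frac{\eta R_\eta}{R}=-\frac{\eta\langle s^{\alpha-1}\rangle}{p\langle f\rangle}<-\frac{\gamma-p}{p(\gamma-\alpha)}.
$$
So $\rho_\pm$ decrease from $\rho^*=R(a^*,\eta^*)$ to $0$, and by \eqref{scal} both $\lambda$ and $\mu$ decrease along these curves. Let $\eta_-(\rho)<\eta_+(\rho)$, $0<\rho<\rho^*$, be the inverse functions. Define $\lambda^*,\mu^*_\lambda,\mu^{**}_\lambda$ from $\rho^*,\eta_-,\eta_+$ by \eqref{scal}.

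Since $R_{aaa}<0<R_{a\eta}$ at $(a^*,\eta^*)$, Taylor's formula gives $a_\pm-a^*\sim\pm c_1(\eta-\eta^*)^{1/2}$ and
$$
\rho_+-\rho_-=\int_{a_-}^{a_+}R_a\,da\sim c_2(\eta-\eta^*)^{3/2},\qquad c_1,c_2>0.
$$
The slopes $\rho_\pm'$ have the common limit $R_\eta(a^*,\eta^*)<0$. This proves $(1^o)$.

A stable height with $R=\rho$ exists if and only if $\eta>\eta^*$ and $\rho_-(\eta)<\rho<\rho_+(\eta)$, that is, $(\lambda,\mu)\in\mathcal{K}$. It is then unique. So $(2^o)$ follows from Proposition \ref{propB}. For such $(\rho,\eta)$, the set $\mathcal{O}_\rho$ contains $a_-$ and all large heights, but neither $a_+$ nor the heights close to $s_*$. It therefore has at least three boundary points, which proves $(3^o)$. \qed

\section{Proof of $(1^o)$, Theorem \ref{thm3}}

In this section $\gamma\leq\gamma_0$, that is, $p'\nu\leq p/(\gamma-p)$. We have to exclude turning points on the unstable branches.

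\begin{lem}\label{lemth}
If $a\in\mathcal{A}$, then $\theta'>0$ on $(0,R)$.
\end{lem}
\begin{proof}
By \eqref{Zth} we need $\Theta:=Z+m\theta+p-N>0$. The Pohozaev function satisfies
\begin{equation}\label{P}
P:=r^N(mv^p+pF)-(N-p)uM,\qquad P'=r^n\big(NpF-(N-p)uf\big).
\end{equation}
Since $\gamma<p^*$, $P'$ is negative near $R$ and changes sign at most once. As $P(0)=0\leq P(R)$, we get $P>0$. Now $uM\Theta=P+r^N\int_0^u\psi$. Hence $\Theta>0$ everywhere if $\psi\geq0$, and at levels up to $s_1$ otherwise.

Above $s_1$ we have $Z>0$ and $K<\gamma-1$. At a zero of $\Theta$ there, $\theta<(N-p)/m\leq p'\nu\leq p/(\gamma-p)$, so $r\Theta'=Z(p-(K-m)\theta)>0$. Since $\Theta(0)=p$, there is no such zero.
\end{proof}

\begin{lem}\label{lemw}
Let $a\in\mathcal{A}$, and suppose that $w$ has a first zero $r_1<R$. Then $w<0$ on $(r_1,R)$. If $a$ is crossing, then $R'(a)<0$. If $a$ is flat, then $x<-n$ at points arbitrarily close to $R$.
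\end{lem}
\begin{proof}
The relations \eqref{x} for $\dot x$, $\dot\zeta=-(m+x)\zeta$ and $Q=r^nv^p\zeta x$ hold wherever $w\neq0$. In particular, $\zeta$ is bounded near $R$ if $w<0$ and $x\geq-n$ there. Put $\theta_1=\theta(r_1)$.

\textit{Case 1: $\theta_1<p'\nu$.} We use the classical test function $\phi=\theta_1u-rv$ (cf.\ \cite{Kwong,OS}), which is negative for $r>r_1$ by Lemma \ref{lemth}. We have
$$
\tilde W:=mr^nv^{m-1}(\phi'w-\phi w'),\qquad\tilde W'=r^n(\theta_1\psi-pf)w,\qquad\tilde W(0)=\tilde W(r_1)=0.
$$
As $\theta_1(\gamma-p)<p$, the function $\theta_1\psi-pf$ changes sign exactly once and is positive at low levels. This change must occur before $r_1$. So $\tilde W$ is negative and decreasing beyond $r_1$ as long as $w<0$, and $w/\phi$ is positive and increasing there. Hence $w<0$ on $(r_1,R)$, and $w(R)<0$ if $a$ is crossing.

If $a$ is flat, then $(w/\phi)'\geq cv^{-p}$ and $v^m=O(R-r)$ near $R$. Thus $w/\phi=-\zeta/(1-\theta_1/\theta)$ is unbounded, and so is $\zeta$. This excludes $x\geq-n$ near $R$.

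\textit{Case 2: $\theta_1\geq p'\nu$.} We have $Q(r_1)>0$. As long as $Q>0$, the function $\kappa=-n/x=-nr^nv^p\zeta/Q$ is smooth and satisfies
$$
\dot\kappa=(n-m\kappa)(1-\kappa)+pZ\kappa,\qquad rQ'=-\kappa Q.
$$
At $r_1$ we have $\kappa=0<\theta-\nu$. At a later point where $\kappa=\theta-\nu$, the coefficient of $Z$ in $\dot\theta-\dot\kappa$ is $p\nu-m\theta<0$. Since $Z<N$, the definition of $\nu$ gives
$$
\dot\theta-\dot\kappa>m\theta(2\nu+1-n)-(n-\nu)(1-m\nu)\geq\big((p+1)\nu-n\big)(\nu+1)\geq0.
$$
So $\kappa<\theta-\nu$ persists, and $Q/u$ increases. Hence $Q\geq cu>0$ on $(r_1,R)$, and $w/v$ decreases. Again $w<0$ on $(r_1,R)$, and $w(R)<0$ if $a$ is crossing.

If $a$ is flat, then the identity
\begin{equation}\label{Ms}
(M^{p'})_s=-p'r^{np'}f(s)
\end{equation}
gives $v^p=o(u)$. If $-n\leq x<0$ held near $R$, we would get $Q=r^nv^p\zeta x=o(u)$, which is impossible.
\end{proof}

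\begin{lem}\label{lemflat}
We have $\mathcal{A}=[a_0,\infty)$, and $a_0$ is the only flat height.
\end{lem}
\begin{proof}
Let $a$ be flat. Then $w$ vanishes in $(0,R)$ by Lemma \ref{lemC}. By Lemma \ref{lemw} there is a level $\bar s<s_*$ at which $\partial t=\zeta<0$ and $\partial\log M=\zeta(n+x)>0$. For heights $a_1<a_2$ close to $a$, the corresponding solutions therefore satisfy $r_2<r_1$ and $M_2>M_1$ at the level $\bar s$.

We now use the separation argument of \cite{PS}. Since $f<0$ on $(0,\bar s)$, equation \eqref{Ms} and $r^{-n/m}r_s=-M^{-1/m}$ show that both inequalities persist as the level decreases, and that $M_2^{p'}-M_1^{p'}$ grows. So $a_1\in\mathcal{A}$ implies that $a_2$ is crossing. Thus the heights slightly above $a$ are crossing, and those slightly below $a$ are not in $\mathcal{A}$. The lemma follows, since $\mathcal{A}$ is closed, nonempty and bounded below, and the crossing heights form an open set.
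\end{proof}

\textit{Conclusion of the proof of $(1^o)$, Theorem \ref{thm3}.} Fix $\eta$. The pairs $(a,\rho)$ which give radial solutions form the half-line $\{a_0\}\times[R(a_0),\infty)$ followed by the graph of $R$ over $[a_0,\infty)$. By Lemma \ref{lemw}, $R'<0$ on $(a_0,\infty)\setminus\Sigma(\eta)$. Along this curve $\rho$ decreases strictly from $\infty$ to $0$ if $\eta\leq\eta^*$. If $\eta>\eta^*$, it decreases to $\rho_-(\eta)$, increases to $\rho_+(\eta)<\rho^*$, and then decreases to $0$.

So for $\rho\geq\rho^*$ there is exactly one radial solution. For $\rho<\rho^*$ there is one with $a\leq a_-$ when $\eta\geq\eta_-(\rho)$, and one with $a\in\Sigma(\eta)$ when $\eta_-(\rho)\leq\eta\leq\eta_+(\rho)$. When $\eta\leq\eta_+(\rho)$ there is one on the last decreasing part, and there are no others. These three heights are locally bounded functions of $\eta$ with closed graphs, by Lemma \ref{lemS}, so they are continuous. This gives the three branches.

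Finally, let $\eta\to\infty$ and put $\varepsilon=\eta^{-1/(\alpha-q)}$. The function $\varepsilon^{-1}u(\varepsilon^{(p-q)/p}r)$ solves the equation with nonlinearity $\varepsilon^{\gamma-q}s^{\gamma-1}+s^{\alpha-1}-s^{q-1}$. For $\varepsilon=0$, large heights are crossing, by perturbation from $s^{\alpha-1}$. Hence the rescaled flat heights are bounded, and so are their radii, by the proof of Lemma \ref{lemS}$(i)$. Thus $R(a_0)\to0$, and the solution in a fixed ball has compact support for large $\eta$. \qed

\section{Proof of $(2^o)$, Theorem \ref{thm3}}

The additional solutions come from concentration near the critical exponent, as in the non-uniqueness theorem of D\'avila, del Pino and Guerra \cite{DPG}. First let $\gamma=p^*$, and fix $\eta>0$ so large that the height $1$ is stable.

\begin{lem}\label{lemcrit}
For $\gamma=p^*$, large heights do not belong to $\mathcal{A}$.
\end{lem}
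\begin{proof}
Suppose that $a\to\infty$ in $\mathcal{A}$. Put $k=(N-p)/m$, so that $qk<\alpha k<N$. Fix a level $\bar s$ with $f>0$ and $K<p^*-1$ on $[\bar s,\infty)$. Let $\bar r,\bar\theta$ be the values of $r,\theta$ at this level.

We begin with an estimate of Atkinson--Peletier type \cite{AP}. By \eqref{Zth}, $\Psi=Z+N\theta/k-N$ satisfies
$$
r\Psi'=Z\theta(p^*-1-K)+(\theta-Z)\Psi.
$$
So $\Psi>0$ on $(0,\bar r]$ by \eqref{pos}. Since $\Psi=r\big(\log(v^mr^{-1}u^{-N/k})\big)'$, we get
$$
v^m\geq C_a\,ru^{N/k},\qquad C_a=f(a)a^{-N/k}/N\to\infty.
$$
As $N/(km)>1$, integration gives $\bar r\to0$. Also $Z(\bar r)\to0$, and so $\liminf\bar\theta\geq k$.

On $(0,\bar r)$ the flux $M$ increases, so $u\leq C(1+\bar\theta)(\bar r/r)^k$. By \eqref{P}, $P'=r^n(c_1u^\alpha-c_2u^q)$ with $c_1,c_2>0$. Since $\alpha k<N$,
$$
m\bar s^{\,p}\bar r^{N-p}\bar\theta^m(\bar\theta-k)+pF(\bar s)\bar r^N=P(\bar r)\leq C(1+\bar\theta)^\alpha\bar r^N.
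$$
It follows that $\bar\theta\to k$ and $P(\bar r)\leq C\bar r^N$. The function $U(\tau)=u(\bar r\tau)$ solves $-\Delta_pU=\bar r^pf(U)$. Hence $R/\bar r\to\infty$ and $U\to\bar s\tau^{-k}$ locally uniformly on $[1,\infty)$. Now
$$
0\leq\bar r^{-N}P(R)\leq C+\int_1^{R/\bar r}\tau^n(c_1U^\alpha-c_2U^q)\,d\tau.
$$
The integrand is negative beyond a fixed value of $\tau$, and $qk<N$. By Fatou's lemma the integral tends to $-\infty$, a contradiction.
\end{proof}

Fix a height $\bar a>1$ outside $\mathcal{A}$. By Lemmas \ref{lemC} and \ref{lemS}, for $\gamma<p^*$ close to $p^*$ the height $1$ is still stable and $\bar a\notin\mathcal{A}$. Then $a_+<\bar a$. Since $R''(a_+)<0$, there is a crossing height $\hat a\in(a_+,\bar a)$ with $R(\hat a)<\rho_+$. Take $\max\{\rho_-,R(\hat a)\}<\rho<\rho_+$. The set $\mathcal{O}_\rho$ contains $a_-$, $\hat a$ and all large heights. It omits $a_+$, $\bar a$ and the heights close to $s_*$. So it has at least five boundary points. \qed

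\appendix
\section{Appendix}
\renewcommand{\thethm}{A.\arabic{thm}}

Here we relate the variational notions to the heights. We work with \eqref{f} in $B_\rho$ and denote the energy by $\Phi$. Three known results are used.
\begin{itemize}
\item Since $\gamma<p^*$, critical points are bounded and belong to $C^{1,\kappa}(\overline{B}_\rho)$ for some $\kappa\in(0,1)$, uniformly for bounded $\eta$ and bounded $W^{1,p}_0$-norms \cite{Lieb}.
\item A local minimizer of $\Phi$ in the $C^1$-topology is a local minimizer in $W^{1,p}_0$ \cite{GPM}.
\item For continuous $f$, every nonnegative solution $u\in C^1(\overline B_\rho)$ is locally symmetric \cite{Brock,BT}. This means that $\{\nabla u\neq0\}\cap B_\rho$ is a countable union of disjoint open annuli, that on each of them $u$ is radial about its centre with negative radial derivative, and that in the hole $u$ is at least its value on the inner sphere.
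\end{itemize}

\begin{prop}\label{propA}
A solution is either $u(\cdot,a)$ with $a$ crossing and $R(a)=\rho$, or a finite sum of translates of flat profiles which are positive on disjoint balls.
\end{prop}
\begin{proof}
The gradient vanishes on the boundary spheres of each annulus, except possibly on $\partial B_\rho$. As the energy $H$ strictly decreases outwards, $F(u)$ is smaller in the annulus than on its inner sphere. So the inner value exceeds $s_*$, and $f(u)>0$ in the hole. By the divergence theorem the hole is a point. Thus the annuli are punctured balls with central values above $s_*$.

If one of these balls is $B_\rho$, we are done. Otherwise $M=0$ on each outer sphere, so the outer value is less than $s_*$. Suppose that one outer value is positive. As $u$ is Lipschitz, the balls meeting a thin neighbourhood of that sphere have radii bounded below, so there are finitely many. Since $N\geq2$, they leave an open part of the neighbourhood uncovered. There $\nabla u=0$ and $f(u)<0$, which is impossible. So all outer values vanish. The radii are then bounded below, the balls are finite in number, and $u=0$ outside them.
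\end{proof}

\begin{prop}\label{propB}
A solution is linearly stable if and only if it is $u(\cdot,a)$ for a stable height $a$ with $R(a)=\rho$.
\end{prop}
\begin{proof}
Let $a$ be stable, and choose $\varepsilon>0$ so that all heights in $[a-\varepsilon,a+\varepsilon]$ are stable. Then $u(\cdot,a-\varepsilon)$, extended by zero, is a subsolution and $u(\cdot,a+\varepsilon)$ is a supersolution. The order interval between them contains a $C^1$-neighbourhood of $u(\cdot,a)$. By the usual truncation argument, the minimum of $\Phi$ on this interval is attained at a solution. Its maximum lies in $[a-\varepsilon,a+\varepsilon]$, so it equals $u(\cdot,a)$ by Proposition \ref{propA} and $R'>0$. Hence $u(\cdot,a)$ is a local minimizer.

Conversely, let $u$ be a flat profile. Since $v^p/p-F=v^p-H$, $H'=-nv^p/r$ and $H(R)=0$, the energy of $u(|\cdot|+\varepsilon)$ is a fixed positive multiple of
$$
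\int_\varepsilon^Rr^nv^p\,\chi(1-\varepsilon/r)\,dr,\qquad\chi(\tau)=\tau^n-\frac nN\tau^N.
$$
As $\chi$ increases on $[0,1]$, this energy decreases strictly in $\varepsilon\geq0$. So a linearly stable solution contains no flat profile, and it equals $u(\cdot,a)$ with $a$ crossing.

Suppose that $w$ has a first zero $r_1<\rho$. The second variation $\int r^n(mv^{p-2}\varphi'^2-f'(u)\varphi^2)\,dr$ is nonnegative on Lipschitz functions which vanish near $\rho$ and satisfy $|\varphi'|\leq Cv$. It vanishes at $\varphi=w\mathbf{1}_{\{r<r_1\}}$. This function then solves the linearized equation across $r_1$, contradicting $w'(r_1)\neq0$. Thus $a$ is semistable.

Finally, suppose that $a$ is degenerate. Critical points close to $u$ are $C^1$-close to it, so they are positive and radial with crossing heights. By Lemma \ref{lem1}, $a$ is an isolated zero of $R-\rho$. Hence $u$ is the only minimizer of $\Phi$ in a small closed ball of $W^{1,p}_0$ around $u$. By the description of $\Sigma(\eta)$ in Section \ref{sec5}, there are $\eta_j\to\eta$ for which no semistable height has radius $\rho$. Minimizers of the corresponding energies on that closed ball converge weakly to $u$, and strongly because the energies converge. For large $j$ they are therefore positive local minimizers. By what we have just shown their heights are semistable, a contradiction.
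\end{proof}

\end{document}
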